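\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}

\begin{document}

\title[Global Analyticity for Sums of Squares]{On the Global Analytic
Hypoellipticity of the Bove--Chinni Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bove and Chinni proved that certain sums of squares of vector fields on
the torus are globally analytic hypoelliptic. We give a short proof of
their theorem, in which one energy estimate with a bounded Fourier
weight replaces the iterated estimates of high order derivatives. One
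of their two inequalities on the coefficients turns out to be
unnecessary.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem
of Bove and Chinni in \cite{bc}. That theorem deals with operators
\begin{equation}
\label{eq:P}
P=\sum_{j=1}^{N}X_{j}^{2}
\end{equation}
on a torus $\T^{d}=\R^{d}/2\pi\Z^{d}$. Each vector field $X_{j}$ is a
linear combination of the derivatives $D=-i\partial$, with real valued,
real analytic coefficients, and H\"ormander's condition holds:
\begin{itemize}
\item[\textbf{(H)}]
At every point the tangent space is spanned by the real vector fields
$iX_{j}$ together with their iterated brackets.
\end{itemize}

\begin{definition}
We call $P$ globally analytic hypoelliptic if every
$u\in\mathscr{D}'(\T^{d})$ with $Pu\in C^{\omega}(\T^{d})$ belongs to
$C^{\omega}(\T^{d})$.
\end{definition}

Condition \textbf{(H)} makes such a $u$ smooth, \cite{hormander67}, but
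not necessarily analytic. A counterexample is the periodic M\'etivier
operator $D_{x}^{2}+(\sin x)^{2}D_{y}^{2}+(\sin y\,D_{y})^{2}$, see
Treves, \cite{treves}, and \cite[Proposition 1]{bc}. On the positive
side, Cordaro and Himonas, \cite{ch94}, obtained analyticity for
operators that are elliptic in one group of variables and translation
invariant in the others. For extensions we refer to Tartakoff,
\cite{tartakoff}, and to Ara\'ujo, Ferra and Ragognette, \cite{afr}.

In the class of Bove and Chinni there is a third group of variables,
called $t''$ below, in which $P$ need be neither elliptic nor
translation invariant. Our assumptions are the following.
\begin{itemize}
\item[\textbf{(1)}]
The torus is $\T^{n+m}$, with variables $t\in\T^{n}$, $x\in\T^{m}$.
For some $n'<n$ we split $t=(t',t'')\in\T^{n'}\times\T^{n-n'}$.
\item[\textbf{(2)}]
The first $n'$ vector fields are everywhere linearly independent, and
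$$
X_{j}=\sum_{i=1}^{n'}a_{ji}(t')D_{t_{i}},\qquad 1\leq j\leq n'.
$$
\item[\textbf{(3)}]
The remaining ones are
$$
X_{j}=a_{j}(t')D_{t_{q(j)}}+\sum_{k=1}^{m}b_{jk}(t)D_{x_{k}},
\qquad n'<j\leq N,
$$
where $q$ maps $\{n'+1,\ldots,N\}$ onto $\{n'+1,\ldots,n\}$. Moreover
one can choose $\lambda_{j}\in q^{-1}(\{j\})$, $n'<j\leq n$, so that
for all $r$, $k$ and $t$
\begin{equation}
\label{eq:dom}
|b_{rk}(t)|\leq C\mu(t'),\qquad\text{where}\quad
\mu(t')=\min_{n'<j\leq n}|a_{\lambda_{j}}(t')|.
\end{equation}
\item[\textbf{(4)}]
Condition \textbf{(H)} holds.
\end{itemize}

\begin{remark}
\label{rem:extra}
The hypotheses of \cite[Theorem 1]{bc} are \textbf{(1)}--\textbf{(4)}
together with
\begin{equation}
\label{eq:extra}
\sum_{r=n'+1}^{N}|a_{r}(t')|\leq C\mu(t').
\end{equation}
We make no use of \eqref{eq:extra}.
\end{remark}

Here are three operators satisfying \textbf{(1)}--\textbf{(4)}.

\medskip
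\noindent
\textbf{Example 1.}
For $n'=1$, $n=2$, $m=1$ and integers $0\leq p<r$, take
$$
D_{t_{1}}^{2}+(\sin t_{1})^{2p}D_{t_{2}}^{2}+(\sin t_{1})^{2r}D_{x}^{2}.
$$
This is a periodic Baouendi--Goulaouic operator if $p=0$, and a
periodic Ole\u{\i}nik--Radkevi\v{c} operator otherwise.

\smallskip
\noindent
\textbf{Example 2.}
For $n'=1$, $n=3$, $m=1$ and $h=2+\sin t_{2}\sin t_{3}$, take
$$
D_{t_{1}}^{2}+(\sin t_{1})^{4}D_{t_{2}}^{2}
+\big(\sin t_{1}\,D_{t_{3}}+h\sin^{2}t_{1}\,D_{x}\big)^{2}.
$$

\smallskip
\noindent
\textbf{Example 3.}
For $n'=2$, $n=3$, $m=1$, take
$D_{t_{1}}^{2}+D_{t_{2}}^{2}+a^{2}D_{t_{3}}^{2}+b^{2}D_{x}^{2}$ with
$$
a=\sin^{2}t_{1}+\sin^{2}t_{2},\qquad
b=(2+\sin t_{3})\sin t_{1}\sin t_{2}.
$$

\medskip

We come back to the last two examples in Section \ref{sec:ex}. The
result to be proved, which contains \cite[Theorem 1]{bc}, is the
following.

\begin{theorem}
\label{th:1}
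Under assumptions \textbf{(1)}--\textbf{(4)} the operator \eqref{eq:P}
is globally analytic hypoelliptic on $\T^{n+m}$.
\end{theorem}

The difficulty lies in the variables $t''$. In \cite{bc} the single and
double commutators of the vector fields with high powers of $D_{t''}$
are expanded, the coefficients are factored by the Weierstrass
preparation theorem, and an iteration trades $t''$-derivatives for
$x$-derivatives. We know of no other proof. The later paper of Braun
Rodrigues and Chinni, \cite{brc}, treats operators with non-negative
characteristic form, under hypotheses that for sums of squares are more
restrictive than those of \cite{bc}.

Our argument has no high order commutators and no induction. Let
$\tau''$, $\xi$ be the frequencies dual to $t''$, $x$. Analyticity in
$x$, which is easy, already gives exponential decay of the Fourier
coefficients of $u$ in any cone $|\tau''|\leq K|\xi|$. Outside such a
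cone $\mu D_{t''}$ dominates $\mu D_{x}$, and $\mu D_{x}$ bounds the
error made in conjugating a vector field by an exponential weight.
Hence a single weighted estimate suffices.

The ingredients have well known sources. The treatment of $x$, and the
use of ellipticity for $t'$, follow the scheme of \cite{ch94} and
\cite{bc}. A splitting of the frequencies along a cone appears, for
invariant operators, in \cite{afr}. Exponential Fourier weights were
used to prove analyticity by Foias and Temam, \cite{ft}, and we
truncate them as Agmon, \cite{agmon}, does for weights in the space
variables. Lemma \ref{lem:coef} rests on Cartan's theorem that ideals
of analytic germs are closed, see \cite[\S 6.3]{hormander-scv}, whose
standard deduction from Krull's theorem we include. The lemma is akin
to the domination of Taylor coefficients by means of Bautin ideals, see
\cite{by}.

\section{Proof of Theorem \ref{th:1}}

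All tori carry the normalized Lebesgue measure. We write $\|\cdot\|$
for $L^{2}$ norms and $\|\cdot\|_{\delta}$ for the Sobolev norm of
order $\delta$. Let $Pu=f\in C^{\omega}(\T^{n+m})$. By H\"ormander's
theorem (Proposition \ref{prop:horm} in the Appendix) $u$ is smooth
and, for some $\delta\in(0,1]$,
\begin{equation}
\label{eq:sub}
\|v\|_{\delta}^{2}\leq C\Big(\sum_{j=1}^{N}\|X_{j}v\|^{2}+\|v\|^{2}\Big),
\qquad v\in C^{\infty}(\T^{n+m}).
\end{equation}
The formal adjoint of $X_{j}$ is $X_{j}^{*}=X_{j}+c_{j}(t')$, where
$c_{j}=\sum_{i}D_{t_{i}}a_{ji}$ for $j\leq n'$ and $c_{j}=0$ for
$j>n'$. We set $b_{jk}=0$ for $j\leq n'$.

Put $y=(t'',x)$ and $\eta=(\tau'',\xi)\in\Z^{n-n'}\times\Z^{m}$.
Partial Fourier series in $y$ are written
$u=\sum_{\eta}\hat{u}_{\eta}(t')e^{iy\cdot\eta}$.

\subsection{The $x$-variables.}
Since
$\sum_{j}\|X_{j}v\|^{2}=\langle Pv,v\rangle-\sum_{j}\langle X_{j}v,c_{j}v\rangle$,
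estimate \eqref{eq:sub} and the Cauchy--Schwarz inequality give
$\|v\|_{\delta}\leq C(\|Pv\|+\|v\|)$. The orthogonal projection
$\Pi_{\xi}$ onto the functions of the form $h(t)e^{ix\cdot\xi}$
commutes with $P$. Taking $v=\Pi_{\xi}u$ we get
$$
|\xi|^{\delta}\|\Pi_{\xi}u\|\leq C\big(\|\Pi_{\xi}f\|+\|\Pi_{\xi}u\|\big),
$$
so that $\|\Pi_{\xi}u\|\leq\|\Pi_{\xi}f\|$ for all but finitely many
$\xi$. As $f$ is analytic, there is $\gamma>0$ such that
\begin{equation}
\label{eq:x}
\|\hat{u}_{\eta}\|\leq\|\Pi_{\xi}u\|\leq Ce^{-\gamma|\xi|}
\qquad\text{for all }\eta=(\tau'',\xi).
\end{equation}

\subsection{The $t''$-variables.}
We are going to improve \eqref{eq:x} to
\begin{equation}
\label{eq:y}
\sum_{\eta}e^{2\epsilon|\eta|}\|\hat{u}_{\eta}\|^{2}<\infty
\qquad\text{for some }\epsilon>0.
\end{equation}
The Fourier coefficients of $b_{jk}$ with respect to $t''$ are
$O(\mu)$ by \eqref{eq:dom}, and they decay exponentially by
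analyticity. We first check that the two bounds can be multiplied.

\begin{lemma}
\label{lem:coef}
There are $\rho,C>0$ such that, if
$b=\sum_{\nu}\hat{b}_{\nu}(t')e^{i\nu\cdot t''}$ is any of the
functions $b_{jk}$, then
$$
|\hat{b}_{\nu}(t')|\leq Ce^{-2\rho|\nu|}\mu(t'),
\qquad t'\in\T^{n'},\ \nu\in\Z^{n-n'}.
$$
\end{lemma}

\begin{proof}
The function $b$ is holomorphic near $\T^{n}$. Shifting the contour of
integration in $t''$, we find $\rho>0$ such that
$|\hat{b}_{\nu}|\leq Ce^{-3\rho|\nu|}$ on a fixed complex neighborhood
of $\T^{n'}$. On that neighborhood the series of holomorphic functions
$$
g=\sum_{\nu}e^{4\rho|\nu|}\,\hat{b}_{\nu}\hat{b}_{-\nu}
$$
converges uniformly. At real points
$\hat{b}_{\nu}\hat{b}_{-\nu}=|\hat{b}_{\nu}|^{2}$, so it is enough to
show that $g\leq C\mu^{2}$ on $\T^{n'}$. By compactness we may work
near one point $t'_{0}$.

Let $\mathscr{O}$ be the ring of holomorphic germs at $t'_{0}$ and
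$\mathfrak{m}$ its maximal ideal. The germs that are $O(\mu^{2})$ on
some real neighborhood of $t'_{0}$ form an ideal $I$. By
\eqref{eq:dom}, $I$ contains the partial sums of $g$, and their Taylor
coefficients converge to those of $g$. For each $p$ the image of $I$ in
the finite dimensional space $\mathscr{O}/\mathfrak{m}^{p}$ is a linear
subspace, hence closed. Thus $g\in I+\mathfrak{m}^{p}$ for all $p$, and
$g\in I$ by Krull's theorem (Proposition \ref{prop:krull}).
\end{proof}

For $0<\epsilon\leq\rho$ and $R>0$ define
$$
\phi(\eta)=\epsilon\min(|\eta|,R),\qquad
Ev=\sum_{\eta}e^{\phi(\eta)}\hat{v}_{\eta}(t')e^{iy\cdot\eta}.
$$
In the rest of this subsection the constants $C$, $K$ depend neither on
$\epsilon$ nor on $R$. As $\phi$ is bounded, $E$ and $E^{-1}$ are
bounded, self-adjoint and preserve $C^{\infty}$. They commute with all
derivatives and with multiplication by functions of $t'$.

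The operator $E^{\pm1}e^{i\nu\cdot t''}E^{\mp1}$ moves the Fourier
coefficient at $\eta$ to $\eta+(\nu,0)$ and multiplies it by
$e^{\pm(\phi(\eta+(\nu,0))-\phi(\eta))}\leq e^{\rho|\nu|}$. Therefore,
for $b=b_{jk}$, Lemma \ref{lem:coef} yields
\begin{equation}
\label{eq:conj}
\|E^{\pm1}bE^{\mp1}v\|\leq\sum_{\nu}e^{\rho|\nu|}\|\hat{b}_{\nu}v\|
\leq C\|\mu v\|.
\end{equation}

Set $w=Eu$ and $M=\|w\|^{2}+\sum_{k}\|\mu D_{x_{k}}w\|^{2}$. From
$Pu=f$ we have
$$
\langle Ef,w\rangle
=\sum_{j=1}^{N}\langle EX_{j}E^{-1}w,\,E^{-1}X_{j}^{*}Ew\rangle
=\sum_{j=1}^{N}\langle X_{j}w+r_{j}^{+},\,X_{j}w+r_{j}^{-}+c_{j}w\rangle,
$$
where
$$
r_{j}^{\pm}=\sum_{k=1}^{m}\big(E^{\pm1}b_{jk}E^{\mp1}-b_{jk}\big)D_{x_{k}}w.
$$
By \eqref{eq:conj} and \eqref{eq:dom}, $\|r_{j}^{\pm}\|^{2}\leq CM$.
Hence, by the Cauchy--Schwarz inequality,
$$
\sum_{j=1}^{N}\|X_{j}w\|^{2}\leq C\big(\|Ef\|^{2}+M\big).
$$
Moreover, for $n'<j\leq n$, assumption \textbf{(3)} gives
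$$
\|\mu D_{t_{j}}w\|\leq\|a_{\lambda_{j}}D_{t_{j}}w\|
\leq\|X_{\lambda_{j}}w\|+CM^{1/2}.
$$
Combining the last two inequalities with \eqref{eq:sub} we obtain, for
some $K>0$,
$$
\|w\|_{\delta}^{2}+\sum_{j=n'+1}^{n}\|\mu D_{t_{j}}w\|^{2}
\leq K^{2}\big(\|Ef\|^{2}+M\big).
$$
All these terms are finite, since $w$ is smooth. We move $K^{2}M$ to
the left and apply Parseval's identity in $y$, recalling that $\mu$
does not depend on $y$. The outcome is
\begin{multline}
\label{eq:key}
\sum_{\eta}e^{2\phi(\eta)}
\Big[\big(|\eta|^{2\delta}-K^{2}\big)\|\hat{u}_{\eta}\|^{2}
+\big(|\tau''|^{2}-K^{2}|\xi|^{2}\big)\|\mu\hat{u}_{\eta}\|^{2}\Big]\\
\leq K^{2}\|Ef\|^{2}.
\end{multline}

Let $\Gamma$ be the set of those $\eta$ for which $|\tau''|\leq K|\xi|$
or $|\eta|^{2\delta}\leq K^{2}+1$. Outside $\Gamma$ the square bracket
in \eqref{eq:key} is at least $\|\hat{u}_{\eta}\|^{2}$. On $\Gamma$ we
bound its absolute value by $C(1+|\eta|^{2})\|\hat{u}_{\eta}\|^{2}$.
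Since $\phi(\eta)\leq\epsilon|\eta|$, it follows that
$$
\sum_{\eta}e^{2\phi(\eta)}\|\hat{u}_{\eta}\|^{2}
\leq K^{2}\sum_{\eta}e^{2\epsilon|\eta|}\|\hat{f}_{\eta}\|^{2}
+C\sum_{\eta\in\Gamma}(1+|\eta|^{2})e^{2\epsilon|\eta|}\|\hat{u}_{\eta}\|^{2}.
$$
The right hand side does not involve $R$. Its first sum is finite for
small $\epsilon$, because $f$ is analytic. All but finitely many
$\eta\in\Gamma$ satisfy $|\eta|\leq(K+1)|\xi|$, so by \eqref{eq:x} the
second sum is finite when $\epsilon<\gamma/(K+1)$. Fixing a small
$\epsilon$ and letting $R\to\infty$, we get \eqref{eq:y} by monotone
convergence.

\subsection{The $t'$-variables.}
It remains to use the ellipticity in $t'$. By \eqref{eq:y} the series
$$
U(t',z)=\sum_{\eta}\hat{u}_{\eta}(t')e^{iz\cdot\eta},\qquad z=y+is,
$$
defines a holomorphic function of $z$ for $|s|<\epsilon$, with values
in $L^{2}(\T^{n'})$, and $U=u$ when $s=0$. After decreasing $\epsilon$,
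$f$ and the coefficients of $P$ also extend to $|s|<\epsilon$, as real
analytic functions that are holomorphic in $z$. Denote by $\tilde{f}$
the extension of $f$ and put $\tilde{P}=P(t',z,D_{t'},D_{y})$.

Then $\tilde{P}U-\tilde{f}$ is holomorphic in $z$, with values in
$H^{-2}(\T^{n'})$. It vanishes for real $z$, hence identically. Being
holomorphic in $z$, $U$ is also harmonic in $(y,s)$. So, as
distributions in $(t',y,s)$,
\begin{equation}
\label{eq:ell}
\big(\tilde{P}-\Delta_{y}-\Delta_{s}\big)U=\tilde{f}.
\end{equation}
Let $(\tau',\eta,\sigma)$ now denote real covectors dual to $(t',y,s)$.
At $s=0$ the operator in \eqref{eq:ell} has principal symbol
$$
\sum_{j=1}^{N}X_{j}(t,\tau',\eta)^{2}+|\eta|^{2}+|\sigma|^{2},
$$
which by \textbf{(2)} vanishes only if $(\tau',\eta,\sigma)=0$. The
operator is therefore elliptic for small $|s|$. By Proposition
\ref{prop:ell}, $U$ agrees there almost everywhere with a real analytic
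function. Both are continuous in $s$ with values in $L^{2}(\T^{n+m})$,
so they agree at $s=0$. Hence $u\in C^{\omega}(\T^{n+m})$, and Theorem
\ref{th:1} is proved. \qed

\section{Further comments on Examples 2 and 3}
\label{sec:ex}

Example 2 belongs to the family
\begin{equation}
\label{eq:fam}
D_{t_{1}}^{2}+a_{2}(t_{1})^{2}D_{t_{2}}^{2}
+\big(a_{3}(t_{1})D_{t_{3}}+b(t)D_{x}\big)^{2}
\end{equation}
of \cite[Example 5]{bc}. Here \eqref{eq:extra} means that $|a_{2}|$ and
$|a_{3}|$ are comparable. Bove and Chinni leave open the general case
in which they are not, and in \cite[Section 3]{bc} they treat it when
$b$ vanishes to at least twice the order of $a_{2}$. By Theorem
\ref{th:1}, the operator \eqref{eq:fam} is globally analytic
hypoelliptic as soon as \textbf{(H)} holds and
$|b|\leq C\min(|a_{2}|,|a_{3}|)$.

In Example 2 inequality \eqref{eq:extra} fails, and $b$ vanishes to the
same order as $a_{2}$. The brackets with $\partial_{t_{1}}$ already
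give \textbf{(H)}, because $a_{2}\not\equiv0$ and, for each $t''$,
$a_{3}$ and $b(\cdot,t'')$ are linearly independent analytic functions
of $t_{1}$.

Example 3 explains why Lemma \ref{lem:coef} is not proved by division.
In \cite[\S 2.2]{bc} the bound $|b_{rk}|\leq C|a_{\lambda_{j}}|$ is
used to factor $a_{\lambda_{j}}$ out of $b_{rk}$ locally. This can
always be done if $n'=1$, but not if $n'\geq2$: in Example 3 we have
$|b|\leq\frac{3}{2}a$, while $b/a$ has no limit as $t'\to0$. The lemma
needs only the inequality, and so it applies for every $n'$.

\setcounter{section}{0}
\renewcommand\thesection{\Alph{section}}

\section{Appendix}

We state the three classical theorems that were used in the proof.

\begin{proposition}[H\"ormander, \cite{hormander67}]
\label{prop:horm}
Let $P$ be as in \eqref{eq:P} and assume \textbf{(H)}. If
$u\in\mathscr{D}'(\T^{d})$ and $Pu$ is smooth, then $u$ is smooth.
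Furthermore there are $\delta\in(0,1]$ and $C>0$ such that
\eqref{eq:sub} holds for all $v\in C^{\infty}(\T^{d})$.
\end{proposition}

The estimate is usually stated locally, and passes to the torus by a
partition of unity.

\begin{proposition}[{see \cite[Theorem 7.5.1]{hormander63}}]
\label{prop:ell}
Let $Q$ be an elliptic differential operator with real analytic,
possibly complex valued, coefficients in an open set
$\Omega\subset\R^{d}$. If $U\in\mathscr{D}'(\Omega)$ and $QU$ is real
analytic in $\Omega$, then so is $U$.
\end{proposition}

\begin{proposition}[Krull]
\label{prop:krull}
Let $\mathscr{O}$ be the ring of holomorphic germs at a point of
$\C^{d}$ and $\mathfrak{m}$ its maximal ideal. Every ideal $I$ of
$\mathscr{O}$ satisfies $\bigcap_{p\geq1}(I+\mathfrak{m}^{p})=I$.
\end{proposition}

This is the intersection theorem, \cite[Corollary 10.20]{am}, for the
module $\mathscr{O}/I$ over the local ring $\mathscr{O}$, which is
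Noetherian, \cite[\S 6.3]{hormander-scv}.

\end{document}
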